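\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Suc}{\mathsf{Succ}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Last}{\mathsf{Last}}
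\newcommand{\Ax}{\mathsf{Ax}}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[One Sentence Is Universal for Bi-interpretation]{One Sentence about Metric Spaces Is Universal for Bi-interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson \cite{Han} encoded metric structures in countable signatures as pure metric spaces, using infinitely many axioms that depend on the signature. We give an encoding governed by one fixed restricted $\forall\exists$ sentence. Every countable theory whose models have diameter bounded away from $0$ is bi-interpretable with the models of this sentence of one particular diameter. For a computably enumerable theory the real parameter can be removed, so that, unlike in discrete logic, every such theory is bi-interpretable with a finitely axiomatized one. Our encoding has one topologically bad point where Hanson's has infinitely many. Both this number and the quantifier complexity are optimal.
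\end{abstract}

\maketitle

\section{Introduction}

\noindent A classical theorem of Kleene \cite{Kle} and of Craig and Vaught \cite{CV} says that extra symbols can take the place of infinitely many axioms (see \cite{PV} for a modern proof):

\begin{fact}\label{fact:kleene}
Every computably enumerable (c.e.) first-order theory in a finite signature without finite models has a finitely axiomatized conservative extension.
\end{fact}

The extension is usually far more complicated than the original theory. Peretyat'kin \cite{Per} found finitely axiomatized theories that imitate a given c.e.\ theory much more closely, but in discrete logic one cannot ask for a bi-interpretation. For finite signatures bi-interpretations preserve finite axiomatizability, so the theory of infinite sets is already a counterexample.

In continuous logic \cite{BBHU}, the closest earlier work is that of Hanson \cite[Theorem 6.1]{Han}. He proved that for each countable signature $\Lc$ and each $r>0$, the $\Lc$-structures of diameter at least $r$ are uniformly bi-interpretable with an elementary class of pure metric spaces. His encoding is computable and respects embeddings and $d$-finiteness. It has two costs, both of which he points out. Unlike the classical encoding of structures as graphs, it does not come with a finite axiomatization. Also, local compactness and local finite dimensionality are preserved only outside an infinite compact set of bad points.

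We remove the first cost and reduce the second to the minimum. Following `version 2' of the definitions in \cite[Section 6.1]{Han}, by a finite axiomatization we mean finitely many \emph{restricted} sentences. These are finite strings built with $0$, $1$, $x/2$, $\dm$, $\sup$ and $\inf$, so no information can be hidden in a connective or in an infinite sum.

\begin{namedtheorem}[Summary of Theorem~\ref{thm:main}]
There is a restricted $\forall\exists$ sentence $\sigma$ in the empty signature with the following property. Let $T$ be any theory in a countable metric signature whose models have diameter at least $r>0$. Then for some real $\delta$, the models of $T$ are uniformly bi-interpretable with the metric spaces of diameter $\delta$ that satisfy $\sigma$. If the signature is computable and $T$ is c.e., these spaces are axiomatized by one restricted $\forall\exists$ sentence, with no real parameter. The encoding preserves $d$-finiteness, and away from a single point it preserves local compactness and local finite dimensionality. If $T$ is $\forall\exists$, then embeddings of models correspond exactly to isometric embeddings, and presentations can be computed in both directions.
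\end{namedtheorem}

Hanson's setting is the case in which $T$ says only that the diameter is at least $r$. The general case shows that in continuous logic Fact~\ref{fact:kleene} does hold with a bi-interpretation. For example, there is a finitely axiomatized totally categorical theory of non-compact metric spaces, although no totally categorical discrete theory is finitely axiomatizable, by work of Zilber and of Cherlin, Harrington and Lachlan (see \cite{CHL}). In Section~\ref{sec:sharp} we show that $\forall\exists$ cannot be replaced by $\exists\forall$, that $\delta$ cannot be dropped in general, and that the last bad point cannot be removed.

The idea of the proof is to lay out longer and longer initial segments of a structure, together with initial segments of arithmetic, at scales $1,\frac12,\frac14,\dots$. A single homogeneous inequality can say the same thing at every scale. The nonstandard segments that compactness would produce in discrete logic have scale $0$, and so collapse to a point. One sentence can therefore run through a list of axioms without acquiring unintended models.

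Several ingredients are borrowed. From \cite{Han} we take the overflow point (compare \cite{BY}), distant tags, and the storage of Lipschitz predicates in distances. Letting an internal arithmetic enumerate the axioms is the idea behind Fact~\ref{fact:kleene}. The use of the Archimedean property of truth values to express finiteness goes back at least to Scarpellini \cite{Sca}.

\section{Preliminaries}

\noindent Our conventions are those of \cite{Han}. Signatures are countable and many-sorted, with a designated home sort $H$, and are relational unless we say otherwise. Sorts are non-empty complete metric spaces of diameter at most $1$. Finite products carry the maximum metric, and the empty product is a point. A predicate $P$ has positive arity, takes values in $[0,1]$, and satisfies $|P(\bar a)-P(\bar b)|\le\Delta_P(d(\bar a,\bar b))$, where $\Delta_P$ is continuous and $\Delta_P(0)=0$. A signature is \emph{computable} if its symbols, arities and moduli are uniformly computable. A \emph{presentation} of a separable structure consists of a dense sequence in each sort and the values of the metrics and predicates on these sequences.

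`Definable' always means definable without parameters, by a formula that is the same for all structures in the class at hand. We call a structure \emph{Lipschitz} if its predicates and functions are $1$-Lipschitz in each variable separately.

A structure satisfies a sentence if the sentence has value $0$. A sentence is $\forall\exists$ if it has the form $\sup_{\bar x}\inf_{\bar y}\theta$ with $\theta$ quantifier-free. By uniform approximation of connectives, we may take theories to be sets of restricted sentences, and $\forall\exists$ theories to be sets of restricted $\forall\exists$ sentences. Naming every restricted formula by a predicate gives the following standard fact.

\begin{fact}[Morleyization]\label{fact:morley}
Every theory $T$ has a definitional expansion to an $\forall\exists$ theory $T^+$ in a countable signature, such that embeddings between models of $T^+$ are the same as elementary embeddings between models of $T$. If $T$ is c.e.\ in a computable signature, then so is $T^+$.
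\end{fact}

Let $\Zero$, $\Suc$, $\Add$ and $\Mul$ be the relations $x=0$, $x+1=y$, $x+y=z$ and $xy=z$ on $\omega$. We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} in the following form, obtained by naming the subterms of a Diophantine equation.

\begin{fact}\label{fact:dprm}
From an index of a c.e.\ set $C\subseteq\omega^p$ one can compute a quantifier-free first-order formula $D_C(\bar m,\bar z)$ in $=,\Zero,\Suc,\Add,\Mul$ such that $\bar m\in C$ if and only if $\omega\models\exists\bar z\,D_C(\bar m,\bar z)$.
\end{fact}

\subsection{Basic Axioms}

Restricted connectives are awkward to calculate with, so we use an equivalent syntax.

\begin{defn}
A \emph{PL formula} is a real-valued expression built from atomic formulas and the constant $1$ by finitely many uses of $+$, $-$, halving, $\max$ and $\min$. A \emph{basic axiom} is a condition $\sup_{\bar x}\inf_{\bar y}\theta\le0$ with $\theta$ a PL formula.
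\end{defn}

\begin{nota}
We write basic axioms as $\forall\bar x\exists\bar y\,\Phi$, where $\Phi$ is built from equations and weak inequalities between PL formulas using $\wedge$ (read as $\max$) and $\vee$ (read as $\min$). For points, $x=y$ means $d(x,y)\le0$. Thus $\exists$ promises only arbitrarily good approximate witnesses. An atomic formula known to be $\{0,1\}$-valued is treated as a classical one, with $0$ meaning true. It may then be negated, using $1-x$, or used as a hypothesis.
\end{nota}

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item A finite set of basic axioms is equivalent to one basic axiom.
\item Every basic axiom is effectively equivalent to a restricted $\forall\exists$ sentence, and conversely.
\item Let $f$ be a function on a structure, and let $\zeta(\bar x,\bar y,u)\ge0$ be a PL formula that vanishes when $u=f(\bar x,\bar y)$. Suppose that $d(u,f(\bar x,\bar y))\to0$ uniformly as $\zeta\to0$. Then for each PL formula $\theta$, the statement $\forall\bar x\exists\bar y\,\theta(\bar x,\bar y,f(\bar x,\bar y))\le0$ is equivalent to the basic axiom $\forall\bar x\exists\bar yu\,(\zeta\le0\wedge\theta(\bar x,\bar y,u)\le0)$.
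\end{enumerate}
\end{lem}

\begin{proof}
(i) Make the variables disjoint and take the maximum.

(ii) Truncated addition $u\oplus v=1\dm((1\dm u)\dm v)$ is a restricted connective. We claim that for each PL formula $\theta$ and all large $N$, the function $\frac12+2^{-N}\theta$ is given by a restricted formula. If $\theta$ is atomic or $1$, use $\frac12\oplus2^{-N}\theta$. In the inductive step, $1\dm u$ handles negation, $\frac u2\oplus\frac v2$ handles sums, $u\dm(u\dm v)$ handles minima and hence maxima, and halving only changes $N$. Now use the sentence $\sup_{\bar x}\inf_{\bar y}((\frac12+2^{-N}\theta)\dm\frac12)$. Conversely, quantifier-free restricted formulas are PL.

(iii) This follows from the uniform continuity of $\theta$.
\end{proof}

\section{Conversions}

\noindent All steps of the construction but the last are of one simple kind.

\begin{defn}\label{def:conv}
A \emph{conversion} of a class $\mathcal C$ of structures onto a class $\mathcal C'$ is an assignment $\fA\mapsto\fA'$ from $\mathcal C$ to $\mathcal C'$ with the following properties.
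\begin{enumerate}[label=(C\arabic*)]
\item Each sort of $\fA'$ is a union of finitely many \emph{pieces} at mutual distance $1$. As a set, each piece is a finite product of sorts of $\fA$. Its metric dominates the product metric and is uniformly equivalent to it. On pieces, the metrics and predicates of $\fA'$ are given by PL formulas of $\fA$, with real constants allowed.
\item Each sort of $\fA$, with its own metric, occurs as a designated piece, its \emph{main copy}. The pieces, their coordinate maps to the main copies, and the predicates of $\fA$ on the main copies are definable in $\fA'$.
\item Every embedding $\fA'\to\fB'$ is induced coordinatewise by an embedding $\fA\to\fB$.
\item Every member of $\mathcal C'$ is isomorphic to some $\fA'$.
\end{enumerate}
The list of pieces, the formulas, and the moduli of uniform equivalence must not depend on $\fA$. A function $f$ counts here as the predicate $d(fx,y)$. The conversion is \emph{effective} if presentations of $\fA$ and $\fA'$ are uniformly computable from each other.
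\end{defn}

By (C1), every embedding $\fA\to\fB$ does induce an embedding $\fA'\to\fB'$. Since finite products distribute over finite unions, a composite of conversions is a conversion. Effectivity is always understood relative to an oracle for the signatures and theories involved. In each conversion below the data in (C1) are explicit, so that a presentation of $\fA$ yields one of $\fA'$, and only the other direction needs comment.

\begin{lem}\label{lem:graph}
Let $T$ be a set of basic axioms in a signature that may have unary function symbols. Replacing each function $f$ by $R_f(x,y)=d(fx,y)$ is an effective conversion of the Lipschitz models of $T$ onto the Lipschitz models of the following axioms: a basic translation of each member of $T$, and for each $f$,
\begin{equation}\label{eq:graph}
\forall x\exists y\ R_f(x,y)\le0,\qquad \forall xyy'\ d(y,y')\le R_f(x,y)+R_f(x,y').
\end{equation}
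\end{lem}

\begin{proof}
Suppose that \eqref{eq:graph} holds and fix $x$. Any sequence $(y_n)$ with $R_f(x,y_n)\to0$ is Cauchy. Its limit $fx$ satisfies $R_f(x,fx)=0$. By \eqref{eq:graph} and the Lipschitz condition, $R_f(x,y)=d(fx,y)$ and $d(fx,fx')=R_f(x,fx')\le d(x,x')$. To translate $T$, eliminate terms from the inside out by Lemma~\ref{lem:basic}(iii). The embeddings are unchanged, and $fx$ is computed by searching for $y$ with $R_f(x,y)$ small.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.2]{Han}. Changing the metric on the product sort makes the predicates Lipschitz at the same time.

\begin{lem}\label{lem:unary}
Let $T$ be a set of basic axioms in a relational signature. Replace each predicate $P$ on $O_1\times\dots\times O_k$ by a new sort $S_P=O_1\times\dots\times O_k$ with metric $\max\{d(\bar a,\bar b),|P(\bar a)-P(\bar b)|\}$, the projections $p_j\colon S_P\to O_j$, and the unary predicate $V_P(\bar a)=P(\bar a)$. This is an effective conversion of the models of $T$ onto the Lipschitz models of a set of basic axioms, which is c.e.\ in $T$ and its signature.

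If we start instead from the Lipschitz models of $T$, it suffices to take a basic translation of each member of $T$ and one further basic axiom for each $P$.
\end{lem}

\begin{proof}
Put $e(u,v)=\max_jd(p_ju,p_jv)$. For each $P$ we require
\begin{gather*}
\forall uv\ d(u,v)=\max\{e(u,v),|V_P(u)-V_P(v)|\},\qquad
\forall\bar x\exists u\ \textstyle\bigwedge_jp_ju=x_j,\\
\forall uv\ |V_P(u)-V_P(v)|\le\Delta_P(e(u,v)).
\end{gather*}
The last requirement is equivalent to the c.e.\ set of basic axioms
\[
\forall uv\ \bigl(e(u,v)\le a\ \vee\ e(u,v)\ge b\ \vee\ |V_P(u)-V_P(v)|\le c\bigr),
\]
where $a<b$ and $c$ are dyadic rationals, $[a,b]$ meets $[0,1]$, and $\Delta_P<c$ on $[a,b]\cap[0,1]$. In the Lipschitz case, replace it by $\forall uv\ |V_P(u)-V_P(v)|\le\sum_jd(p_ju,p_jv)$.

Under these axioms $p=(p_1,\dots,p_k)$ is injective and has dense range, and both $p$ and its inverse are uniformly continuous. Since $S_P$ is complete, $p$ is onto. So the structure arises from the predicate $P=V_P\circ p^{-1}$, which has the required modulus. This predicate is definable, as the uniform limit of $\inf_u(V_P(u)+n\max_jd(p_ju,x_j))$. We compute $P(\bar a)$ by searching for $u$ with $pu$ close to $\bar a$. Embeddings commute with $p$, which gives (C3). Finally, $T$ is translated by applying Lemma~\ref{lem:basic}(iii) to $p^{-1}$.
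\end{proof}

\section{Finitely Many Patterns}

\noindent We next arrange that there are only finitely many axioms up to renaming of symbols. Let $\Uc$ be the signature with sorts $O_i$ for $i<\omega$ and a predicate $R_k^{ij}$ on $O_i\times O_j$ for all $i,j,k<\omega$.

\begin{defn}
A \emph{pattern} is a basic axiom in a one-sorted signature of binary predicate letters. An \emph{instance} of it is a basic $\Uc$-axiom obtained by assigning a sort to each variable and a number to each letter. A letter numbered $k$, applied to variables of sorts $O_i$ and $O_j$, is read as $R^{ij}_k$. The distance between variables of different sorts is read as $1$.
\end{defn}

\begin{prop}\label{prop:patterns}
There is a finite set $\Pi$ of patterns with the following property. For every countable signature $\Lc$ and $\forall\exists$ $\Lc$-theory $T$, there are a set $\Sigma$ of instances of members of $\Pi$, uniformly c.e.\ in $\Lc$ and an enumeration of $T$, and an effective conversion of the models of $T$ onto the Lipschitz models of $\Sigma$. The main copy of $H$ is $O_0$.
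\end{prop}

\begin{proof}
By Lemmas~\ref{lem:unary} and~\ref{lem:basic}(ii), we may assume that we are dealing with Lipschitz structures whose symbols are unary functions and unary predicates, and that each axiom has the form
\begin{equation}\label{eq:axiom}
\sup_{z_1\dots z_l}\ \inf_{z_{l+1}\dots z_m}\theta=0
\end{equation}
with $\theta$ restricted and quantifier-free. Adding dummy variables, assume that $1\le l<m$. Write the constant $0$ as $1\dm1$. For each such axiom we make three finite expansions.

First, let $Q_1$ be the sort of $z_1$, and for $1\le j<m$ add a sort $Q_{j+1}$ that is the product of $Q_j$ and the sort of $z_{j+1}$. Its two projections $f,f'$ satisfy
\begin{equation}\tag{P1}
\forall uv\ d(u,v)=\max\{d(fu,fv),d(f'u,f'v)\},\qquad\forall xy\exists u\,(fu=x\wedge f'u=y).
\end{equation}
By completeness, these axioms characterize the product.

Second, name composites of functions, one at a time, by axioms of the form
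\begin{equation}\tag{P2}
\forall u\ f''u=f'(fu).
\end{equation}
Do this until the projection $Q_m\to Q_l$ and each term of $\theta$, viewed as a function on $Q_m$, is named by a single symbol.

Third, choose $N\ge1$ so that every subformula $\psi$ of $\theta$ is $2^N$-Lipschitz on $Q_m$. Name each $2^{-N}\psi$ by a unary predicate on $Q_m$, using the universal closures of equations of the forms
\begin{equation}\tag{P3}
\begin{gathered}
V(u)=1,\qquad V(u)=V'(fu),\qquad V(u)=\tfrac12d(fu,f'u),\\
V(u)=\tfrac12V'(u),\qquad V(u)=V'(u)\dm V''(u).
\end{gathered}
\end{equation}
If $\psi$ is atomic or $1$, start with one of the first three forms and halve repeatedly. For compound $\psi$, use the fact that halving and $\dm$ commute with multiplication by $2^{-N}$. Every predicate introduced along the way is $[0,1]$-valued and $1$-Lipschitz.

The new sorts and symbols are determined by their defining axioms. Given these axioms, uniform continuity shows that \eqref{eq:axiom} is equivalent to
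\begin{equation}\tag{P4}
\forall x\exists u\,(fu=x\wedge V(u)\le0),
\end{equation}
where $f\colon Q_m\to Q_l$ is the projection and $V$ names $2^{-N}\theta$.

Now add infinitely many one-point sorts, each carrying the predicate $V=1$. Number the sorts $O_0=H,O_1,\dots$, and number the function and predicate symbols by $\omega$, in order of appearance. If the $k$th symbol is $f\colon O_i\to O_j$, let $R^{ij}_k=R_f$. If it is a predicate $V$ on $O_i$, let $R^{ii}_k(x,y)=V(x)$. Let all the remaining $R^{ij}_k$ be $0$.

The translation in Lemma~\ref{lem:graph} depends only on the form of an axiom. So the resulting $\Uc$-structures are axiomatized, among Lipschitz structures, by instances of the translations of (P1)--(P4), of \eqref{eq:graph}, and of
\[
\forall xy\ x=y,\qquad\forall xy\ R(x,y)=R(x,x),\qquad\forall xy\ R(x,y)=0.
\]
These patterns make up $\Pi$. We have only added finite products and explicitly defined symbols, and then applied Lemma~\ref{lem:graph}, so the assignment is an effective conversion.
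\end{proof}

\begin{nota}\label{nota:alpha}
Fix a computable list of all instances of members of $\Pi$ and a computable pairing function. For $m=\langle a,b\rangle$, let $\alpha_m$ be the $a$th instance on the list. For $\Gamma\subseteq\omega$, let
\[
\Sigma_\Gamma=\{\alpha_m:m\in\Gamma\}\qquad\text{and}\qquad\varepsilon_\Gamma=\sum_{m\in\Gamma}3\cdot4^{-m-1}\in[0,1].
\]
\end{nota}

The map $\Gamma\mapsto\varepsilon_\Gamma$ is injective. Every c.e.\ set of instances is $\Sigma_\Gamma$ for a computable $\Gamma$, by Craig's trick \cite{Cra}: put $\langle a,b\rangle$ in $\Gamma$ if the $a$th instance is enumerated within $b$ steps. This holds relative to any oracle.

\section{Towers}

\noindent The renamings in the last section were arbitrary. In this section we reduce them to shifts of a single index.

\begin{defn}
A \emph{tower signature} has sorts $S^c_n$ for $1\le c\le q$ and $n<\omega$, where $q$ is finite. We call $n$ the \emph{level} of $S^c_n$. Its predicates form finitely many sequences $(P_n)_{n<\omega}$. In each sequence, $P_n$ is a predicate on $S^{c_1}_{n+i_1}\times\dots\times S^{c_k}_{n+i_k}$, where $k$, the $c_j$ and the $i_j\in\{0,1\}$ do not depend on $n$, and some $i_j$ is $0$. A \emph{tower} is a Lipschitz structure in a tower signature.

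A \emph{rule} is a basic axiom in a tower signature. Its \emph{$n$th shift} is obtained by adding $n$ to every level, and a tower \emph{obeys} the rule if it satisfies the $n$th shift for all $n<\omega$. An \emph{initial condition} is a basic axiom in which a real parameter $\varepsilon$ may also be used as an atomic formula. Given a rule $\rho$, an initial condition $\beta$ and $\varepsilon\in[0,1]$, let $\Tow(\rho,\beta,\varepsilon)$ be the class of towers that obey $\rho$ and satisfy $\beta$ for this $\varepsilon$.
\end{defn}

\begin{prop}\label{prop:tower}
There are a tower signature, a rule $\rho$ and an initial condition $\beta$ such that the following hold for every $\Gamma\subseteq\omega$.
\begin{enumerate}[label=(\roman*)]
\item There is a conversion, effective relative to $\Gamma$, of the Lipschitz models of $\Sigma_\Gamma$ onto $\Tow(\rho,\beta,\varepsilon_\Gamma)$. The main copy of $O_0$ is a fixed sort of level $0$.
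\item If $\Gamma$ is computable, one can effectively find a rule $\rho_\Gamma$ such that, for every $\varepsilon$, a member of $\Tow(\rho,\beta,\varepsilon)$ obeys $\rho_\Gamma$ if and only if $\varepsilon=\varepsilon_\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:graph} we may use unary functions, and by Lemma~\ref{lem:basic}(i) we may use finitely many rules. We omit the levels of symbols.

(i) Given a Lipschitz $\Uc$-structure and $\Gamma$, the intended tower has two sorts at level $n$:
\[
I_n=\{0,\dots,n\}\qquad\text{and}\qquad A_n=O_0\sqcup\dots\sqcup O_n.
\]
Distinct elements of $I_n$, and points in distinct summands of $A_n$, are at distance $1$. The tower carries the following symbols, all $1$-Lipschitz in each variable.
\begin{itemize}
\item The relations $\Zero,\Suc,\Add,\Mul$ restricted to $I_n$, and unary relations $\Last$ for $\{n\}$ and $\Ax$ for $\Gamma\cap I_n$.
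\item The predicate $E(m)=\sum_{k\in\Gamma,\,k\ge m}3\cdot4^{m-k-1}$ on $I_n$.
\item The function $\nu\colon A_n\to I_n$ with value $i$ on $O_i$.
\item The predicate $R$ on $I_n\times A_n\times A_n$ given by $R(k,x,y)=R_k^{\nu x,\nu y}(x,y)$.
\item The inclusions $\iota\colon I_n\to I_{n+1}$ and $\iota\colon A_n\to A_{n+1}$.
\end{itemize}

The initial condition $\beta$ says that $I_0$ has one element, that this element satisfies $\Zero$, and that $E$ takes the value $\varepsilon$ there. The first six rules are as follows.
\begin{enumerate}[label=(T\arabic*)]
\item On $I_0$, the metric and $\Zero,\Suc,\Add,\Mul,\Last,\Ax$ are $\{0,1\}$-valued, and exactly one element satisfies $\Last$.
\item The map $\iota\colon I_0\to I_1$ is injective and preserves the values of $\Zero$, $\Suc$, $\Ax$ and $E$. Its range is the set of elements not satisfying $\Last$.
\item If $y\in I_1$ satisfies $\Last$, then $\neg\Zero(y)$, and for all $z\in I_1$ and $x\in I_0$ we have $\neg\Suc(y,z)$ and $\Suc(\iota x,y)\leftrightarrow\Last(x)$.
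\item For all $x,y,z\in I_0$, $\Add(x,y,z)$ is equivalent to
\[
(\Zero(y)\wedge z=x)\vee\exists y'z'\,(\Suc(y',y)\wedge\Add(x,y',z')\wedge\Suc(z',z)),
\]
and $\Mul(x,y,z)$ is equivalent to
\[
(\Zero(y)\wedge\Zero(z))\vee\exists y'z'\,(\Suc(y',y)\wedge\Mul(x,y',z')\wedge\Add(z',x,z)).
\]
\item For all $x,y\in I_0$, if $\Suc(x,y)$ then $4E(x)=3(1-\Ax(x))+E(y)$.
\item The map $\nu\colon A_0\to I_0$ is onto. The map $\iota\colon A_0\to A_1$ is isometric, $\nu\iota=\iota\nu$, and $R(\iota k,\iota x,\iota y)=R(k,x,y)$. Moreover,
\[
(\forall y\in A_1)(\exists x\in A_0)\ \bigl(\Last(\nu y)\vee\iota x=y\bigr).
\]
\end{enumerate}
Each of these is a finite set of basic axioms, and the intended towers obey them.

Conversely, suppose that a tower obeys (T1)--(T6) and satisfies $\beta$ for some $\varepsilon$. By (T1)--(T3) and induction on $n$, we can identify $I_n$ with $\{0,\dots,n\}$ so that $\iota$, $\Zero$, $\Suc$ and $\Last$ are as intended. By (T4) and induction on $y$, so are $\Add$ and $\Mul$. By (T2), $\Ax$ defines one set $\Gamma\subseteq\omega$ and $E$ defines one function $\omega\to[0,1]$. The recursion in (T5) has only one bounded solution, so $E$ is as intended and $\varepsilon=\varepsilon_\Gamma$.

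The fibers of $\nu$ are non-empty and closed, and they are at mutual distance $1$ because $\nu$ is $1$-Lipschitz. The set $\iota(A_n)$ is complete and is dense in $\nu^{-1}\{0,\dots,n\}\subseteq A_{n+1}$, so these two sets are equal. Hence the fiber $O_i$ over $i$ is the same at all levels $n\ge i$, and $R(k,\cdot,\cdot)$ on $O_i\times O_j$ is the same at all levels $n\ge i,j,k$. Thus our tower is the intended one for $\Gamma$ and some Lipschitz $\Uc$-structure.

It remains to enforce $\Sigma_\Gamma$. Let $\pi\in\Pi$ be the pattern $\forall\bar x\exists\bar y\,\theta\le0$. Let $C_\pi$ be the computable set of tuples $(m,\bar\imath,\bar\jmath,\bar k)$ such that $\alpha_m$ is the instance of $\pi$ that gives $\bar x$ the sorts $\bar\imath$, gives $\bar y$ the sorts $\bar\jmath$, and gives the letters the numbers $\bar k$. Obtain $\theta^\sharp(\bar k,\bar x,\bar y)$ from $\theta$ by replacing the $a$th letter with $R(k_a,\cdot,\cdot)$. For each $\pi\in\Pi$ add the rule
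\begin{equation}\tag{T7}
\begin{aligned}
&(\forall m\,\bar\imath\,\bar\jmath\,\bar k\,\bar z\in I_0)(\forall\bar x\in A_0)(\exists\bar y\in A_0)\\
&\quad\bigl[\,D_{C_\pi}(m,\bar\imath,\bar\jmath,\bar k,\bar z)\wedge\Ax(m)\wedge\nu\bar x=\bar\imath\ \to\ \nu\bar y=\bar\jmath\wedge\theta^\sharp(\bar k,\bar x,\bar y)\le0\,\bigr].
\end{aligned}
\end{equation}
The hypothesis involves only $\{0,1\}$-valued formulas, so this is a basic axiom. Since $D_{C_\pi}$ is quantifier-free, it has the same meaning in $I_n$ as in $\omega$. The $n$th shift of (T7) therefore asserts exactly those instances $\alpha_m$ of $\pi$ for which $m\in\Gamma$ and all of $m,\bar\imath,\bar\jmath,\bar k$ and some witness $\bar z$ lie in $I_n$. All the shifts together assert exactly $\Sigma_\Gamma$.

Let $\rho$ be the conjunction of (T1)--(T7). Since $\varepsilon_\Gamma$ determines $\Gamma$, we have proved (C4). For (C1), the pieces are the points of the $I_n$ and the summands of the $A_n$. Take the main copy of $O_i$ inside $A_i$. Each point of $I_n$ is definable from $\Zero$ and $\Suc$, the summands are fibers of $\nu$, and they are identified with the main copies by iterates of $\iota$. This gives (C2), and also recovers presentations. An embedding of towers fixes each $I_n$ pointwise and commutes with $\nu$ and $\iota$, which gives (C3).

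(ii) Let $\rho_\Gamma$ say that for all $m,\bar z,\bar z'\in I_0$,
\[
D_\Gamma(m,\bar z)\to\Ax(m)\qquad\text{and}\qquad D_{\omega\setminus\Gamma}(m,\bar z')\to\neg\Ax(m).
\]
A member of $\Tow(\rho,\beta,\varepsilon)$ obeys this rule exactly when the set defined by $\Ax$ is $\Gamma$, that is, when $\varepsilon=\varepsilon_\Gamma$.
\end{proof}

Call a tower signature \emph{simple} if every predicate is binary and joins two different sorts, and no two predicates join the same unordered pair of sorts.

\begin{lem}\label{lem:simple}
The signature in Proposition~\ref{prop:tower} can be taken to be simple.
\end{lem}

\begin{proof}
Apply the Lipschitz case of Lemma~\ref{lem:unary} to each predicate $P=P_n$, placing $S_P$ at level $n$. For each projection $p_j$, add at level $n$ a separate copy $S_{P,j}$ of $S_P$, and replace $p_j$ by a surjective isometry $e_j\colon S_P\to S_{P,j}$ followed by a function out of $S_{P,j}$. The axioms for $e_j$ are $\forall uv\ d(e_ju,e_jv)=d(u,v)$ and $\forall w\exists u\ e_ju=w$. Replace $V_P$ by a binary predicate joining $S_P$ to a new one-point sort of level $n$. Finally, remove the functions by Lemma~\ref{lem:graph}.

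The result is a simple tower signature. Each step is an effective conversion that does not depend on the rules obeyed by the tower. The new axioms are the shifts of finitely many basic axioms, and we add them to $\rho$. The translations of basic axioms commute with shifts and are unaffected by the presence of $\varepsilon$, so they apply to $\rho$, $\rho_\Gamma$ and $\beta$.
\end{proof}

\section{Encoding in Metric Spaces}

\noindent We now turn a tower into a metric space in such a way that shifting becomes scaling. Until Theorem~\ref{thm:main}, distances range over $[0,8]$.

Let $\fB$ be a tower in a simple signature, and let $\varepsilon\in[0,1]$. Put
\[
X_\varepsilon(\fB)=\{t,s,\ast\}\sqcup\bigsqcup_{c,n}S^c_n.
\]
We call $t$ and $s$ the \emph{tags}, and we call $\{\ast\}$ and the sets $S^c_n$ the \emph{cells}. On $S^c_n$ let $h=2^{-n}$ and $g=2^{-n-c}$, and let $h(\ast)=g(\ast)=0$. For $x,y$ in different cells, let $J(x,y)=J(y,x)$ be the value of the predicate joining those cells, or $0$ if there is none. For $x,y$ other than the tags, define
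\begin{align*}
d(x,y)&=h(x)\,d^{\fB}(x,y)&&\text{in the same cell,}\\
d(x,y)&=\max\{h(x),h(y)\}+\min\{h(x),h(y)\}\,J(x,y)&&\text{in different cells,}
\end{align*}
and
\[
d(t,x)=3+h(x),\qquad d(s,x)=5+g(x),\qquad d(t,s)=7+\varepsilon.
\]

\begin{lem}\label{lem:metric}
\begin{enumerate}[label=(\roman*)]
\item $X_\varepsilon(\fB)$ is a complete metric space of diameter $7+\varepsilon$.
\item The tags, the cells, and the metrics and predicates of $\fB$ are definable from $d$. Presentations of $X_\varepsilon(\fB)$ uniformly compute presentations of $\fB$.
\item The isometric embeddings $X_\varepsilon(\fB)\to X_\varepsilon(\fC)$ are exactly the maps that fix $t,s,\ast$ and restrict to embeddings $\fB\to\fC$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $x,y,z$ lie in three different cells, then
\[
d(x,y)\le h(x)+h(y)\le d(x,z)+d(z,y).
\]
If $x,x'$ share a cell and $y$ lies in another, then $d(x,x')\le h(x)\le d(x,y)$ and
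\[
|d(x,y)-d(x',y)|\le h(x)\,|J(x,y)-J(x',y)|\le d(x,x').
\]
For triangles with one tag, note that $|h(x)-h(y)|$ and $|g(x)-g(y)|$ are at most $d(x,y)$, and that $d(x,y)\le2$. A triangle with both tags has sides in $[3,4]$, $[5,6]$ and $[7,8]$. So $d$ is a metric. A Cauchy sequence avoiding the tags either converges to $\ast$ or eventually stays in one cell, so $d$ is complete.

(ii) The only distance greater than $6$ is $d(t,s)$, and no distance from $s$ lies strictly between $0$ and $5$. Hence
\begin{equation}\label{eq:tags}
d(u,v)>6\ \text{ and }\ 2<d(u,w)<5\quad\Longrightarrow\quad u=t\ \text{ and }\ v=s.
\end{equation}
Points of level $0$ are at distance $4$ from $t$. So the characteristic function of $\{t\}$ is
\[
\sup_{v,w}\min\{d(u,v)\dm6,\ 1\dm|d(u,w)-4|\}.
\]
Thus $t$, $s$, $h$ and $g$ are definable, and $h$ is the distance to $\ast$ away from the tags. Each $S^c_n$ is the set on which $(h,g)$ takes a particular isolated value, so it has a definable characteristic function. On given sorts, $d^\fB$ and $J$ are affine functions of $d$.

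The tags are isolated, so they occur in any presentation, and they can be found by searching for a triple as in \eqref{eq:tags}. Membership in $S^c_n$ is then decidable. Since $S^c_n$ is open, we obtain a dense sequence in it.

(iii) By \eqref{eq:tags}, an isometric embedding fixes the tags. It therefore preserves $h$, $g$, the cells, $d^\fB$ and $J$. The converse is clear.
\end{proof}

\begin{prop}\label{prop:sentence}
From a rule $\rho$ and an initial condition $\beta$ in a simple tower signature, one can compute a basic axiom in the empty signature whose models are, up to isometry, exactly the spaces $X_\varepsilon(\fB)$ with $\varepsilon\in[0,1]$ and $\fB\in\Tow(\rho,\beta,\varepsilon)$.
\end{prop}

\begin{proof}
We first treat $t$ and $s$ as constants. Let $h(x)$ and $g(x)$ abbreviate the PL formulas $d(t,x)-3$ and $d(s,x)-5$. Write $\forall'x\,\Phi$ for $\forall x\,(x=t\vee x=s\vee\Phi)$.

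\emph{Step 1: the cells.} Consider the following axioms, all of which hold in $X_\varepsilon(\fB)$.
\begin{enumerate}[label=(X\arabic*)]
\item $7\le d(t,s)\le8$, and $\forall'x\,\bigl(0\le h(x)\le1\wedge\bigvee_{c=1}^qg(x)=2^{-c}h(x)\bigr)$.
\item $\forall'xy\,\bigl(h(x)=h(y)\vee h(x)\ge2h(y)\vee h(y)\ge2h(x)\bigr)$.
\item $\exists y\ h(y)=1$, and $\forall'x\exists y\ h(y)=\frac12h(x)$.
\item $\forall'x\exists y\,\bigl(h(y)=h(x)\wedge g(y)=2^{-c}h(x)\bigr)$, for $1\le c\le q$.
\item $\forall'xy\ d(x,y)\le h(x)+h(y)$.
\item $\forall'xy\,\bigl((h(x)=h(y)\wedge g(x)=g(y))\vee d(x,y)\ge h(x)\bigr)$.
\item $\forall'xy\,\bigl(2h(y)\ge h(x)\vee d(x,y)=h(x)\bigr)$.
\end{enumerate}
Let $(X,t,s)$ be any model of them, and put $\varepsilon=d(t,s)-7$. Note that $h(t)=-3$ and $h(s)\ge4$. By (X2), the values of $h$ in $(0,1]$ form a closed discrete subset of $(0,1]$. So a positive value that is attained approximately is attained exactly. By (X3) every $2^{-n}$ is attained, and by (X2) no other value in $(0,1]$ is. In the same way, (X1) and (X4) show that the closed sets
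\[
S^c_n=\{x:h(x)=2^{-n},\ g(x)=2^{-n-c}\}
\]
are non-empty and partition $\{x:0<h(x)\le1\}$. By (X5) and completeness there is exactly one point $\ast$ with $h(\ast)=0$, and by (X7) we have $d(x,\ast)=h(x)$ on the cells.

Give $S^c_n$ the metric $d^\fB=2^nd$. For $x,y$ in different sets $S^c_n$, put
\[
J(x,y)=\frac{d(x,y)-\max\{h(x),h(y)\}}{\min\{h(x),h(y)\}}.
\]
By (X5) and (X6), $J$ takes values in $[0,1]$. By (X7), it vanishes when the levels differ by more than $1$. For these data to form a tower $\fB$ with $X=X_\varepsilon(\fB)$, three more things are needed:
\begin{itemize}
\item $d^\fB\le1$ on each sort;
\item $J$ is $1$-Lipschitz in each variable between sorts of equal or adjacent levels;
\item $J=0$ between such sorts when no predicate joins them.
\end{itemize}
These are the shifts of one rule $\rho_0$, in which we allow $J(u,v)$ as an atomic formula. We write the predicates in $\rho$ and $\beta$ as $J$ too.

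\emph{Step 2: all shifts at once.} Let $\forall\bar x\exists\bar y\,\theta\le0$ be a rule whose variables have levels at most $\ell$. For a PL formula $\lambda$, obtain $\theta^\lambda$ from $\theta$ by the substitutions
\begin{align*}
1&\mapsto\lambda,\\
d^\fB(u,v)&\mapsto2^i\,d(u,v)&&\text{for $u,v$ of level $i$,}\\
J(u,v),\ J(v,u)&\mapsto2^j\,(d(u,v)-h(u))&&\text{for $u,v$ of levels $i\le j$.}
\end{align*}
For a variable $u$ of sort $S^c_i$, let
\[
\kappa^\lambda_u=|h(u)-2^{-i}\lambda|+|g(u)-2^{-i-c}\lambda|.
\]
Put $\mu=2^{-\ell-q-1}$, and suppose that $\lambda$ has the value $2^{-n}$. Then $\kappa^\lambda_u=0$ for $u\in S^c_{n+i}$, and $\kappa^\lambda_u\ge\mu\lambda$ for every other $u\in X$. If all variables lie in their shifted sorts, each substitution above multiplies the corresponding value by $\lambda$. The PL operations are positively homogeneous, so $\theta^\lambda$ is then $\lambda$ times the $n$th shift of $\theta$. It follows that the $n$th shift of the rule is equivalent to
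\begin{equation}\label{eq:scaled}
\forall\bar x\exists\bar y\ \Bigl[\ \bigvee_{u\in\bar x}\kappa^\lambda_u\ge\mu\lambda\ \vee\ \Bigl(\bigwedge_{u\in\bar y}\kappa^\lambda_u\le0\ \wedge\ \theta^\lambda\le0\Bigr)\Bigr].
\end{equation}
Here we use that an approximate witness with error less than $\mu\lambda$ already lies in the correct cells.

Now take $\lambda=h(z)$ for a new universally quantified variable $z$, and add the disjuncts $z=s$ and $h(z)\le0$. As $z$ ranges over the remaining points, $\lambda$ ranges over all the $2^{-n}$. So we have one basic axiom that is equivalent to the conjunction of all shifts of the rule. Do this for $\rho_0$ and for $\rho$. For $\beta$, use \eqref{eq:scaled} with $\lambda=1$, and with $d(t,s)-7$ in place of $\varepsilon$. Let $\Psi(t,s)$ be the conjunction of these three axioms and (X1)--(X7). Then $\Psi(t,s)$ holds exactly when $X$ is one of the required spaces and $t,s$ are its tags.

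\emph{Step 3: removing the constants.} Take the conjunction of
\begin{gather*}
\exists uvw\ \bigl(d(u,v)\ge7\wedge d(u,w)=4\bigr)\quad\text{and}\\
\forall uvw\ \bigl(d(u,v)\le6\ \vee\ d(u,w)\le2\ \vee\ d(u,w)\ge5\ \vee\ \Psi(u,v)\bigr).
\end{gather*}
Moving the quantifiers of $\Psi$ to the front makes this a basic axiom. It holds in the required spaces by \eqref{eq:tags}. Conversely, in any model, a good enough approximate witness for the first line falsifies the first three disjuncts of the second, and so satisfies $\Psi(u,v)$.
\end{proof}

We can now state the main result in full. Bi-interpretability in (iii) is meant exactly as in \cite[Theorem 6.1]{Han}. Theories that are not $\forall\exists$ are covered by first applying Fact~\ref{fact:morley}.

\begin{thm}\label{thm:main}
There is a restricted $\forall\exists$ sentence $\sigma$ in the empty signature with the following property. For every countable metric signature $\Lc$ and every $\forall\exists$ $\Lc$-theory $T$, there are a real $\delta\in[\frac78,1]$ and an assignment of a metric space $X(\fA)$ to each $\fA\models T$ such that:
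\begin{enumerate}[label=(\roman*)]
\item Up to isometry, the spaces $X(\fA)$ are exactly the models of $\sigma$ of diameter $\delta$.
\item If $\Lc$ is computable and $T$ is c.e., then $\delta$ is computable, and the spaces $X(\fA)$ are exactly the models of one restricted $\forall\exists$ sentence $\sigma_T$. This sentence can be computed from indices for $\Lc$ and $T$.
\item For each $r>0$, the models $\fA$ with $\diam H^\fA\ge r$ are uniformly bi-interpretable with the spaces $X(\fA)$. That is, $\fA$ and $X(\fA)$ have uniformly interdefinable imaginary expansions, the sorts of $\fA$ are in definable bijection with definable subsets of $X(\fA)$, and $X(\fA)$ lies in the definable closure of those subsets. Moreover, $\diam H^\fA$ is the value in $X(\fA)$ of a computable sentence $\Xi$ that does not depend on $\Lc$ or $T$.
\item Embeddings $\fA\to\fB$ correspond bijectively and functorially to isometric embeddings $X(\fA)\to X(\fB)$. Presentations of $\fA$ and of $X(\fA)$ are uniformly computable from each other, given $\Lc$ and an enumeration of $T$. The bi-interpretation preserves $d$-finiteness and uniform $d$-finiteness of types.
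\item There is a definable point $\ast$ such that $X(\fA)\setminus\{\ast\}$ is a countable disjoint union of clopen definable sets, each uniformly homeomorphic to a finite product of sorts of $\fA$. In particular, local compactness and local finite dimensionality are preserved away from $\ast$. If all finite products of sorts of $\fA$ are weakly infinite dimensional, then so is $X(\fA)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ and $\beta$ be given by Proposition~\ref{prop:tower} and Lemma~\ref{lem:simple}. Apply Proposition~\ref{prop:sentence} to them, replace $d$ by $8d$, and use Lemma~\ref{lem:basic}(ii). The result is $\sigma$.

Given $\Lc$ and $T$, let $\Sigma$ be as in Proposition~\ref{prop:patterns}. Choose $\Gamma$, computable from $\Lc$ and an enumeration of $T$, with $\Sigma_\Gamma=\Sigma$. Composing the conversions of Propositions~\ref{prop:patterns} and~\ref{prop:tower} gives an effective conversion $\fA\mapsto\fA'$ of the models of $T$ onto $\Tow(\rho,\beta,\varepsilon_\Gamma)$. Let $X(\fA)$ be $X_{\varepsilon_\Gamma}(\fA')$ with all distances divided by $8$, and let $\delta=(7+\varepsilon_\Gamma)/8$.

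(i) This follows from Proposition~\ref{prop:sentence} and (C4), since the diameter determines $\varepsilon$.

(ii) Here $\Gamma$ is computable. Define $\sigma_T$ in the same way as $\sigma$, with $\rho\wedge\rho_\Gamma$ in place of $\rho$, and use Proposition~\ref{prop:tower}(ii).

(iii) List $\{t\}$, $\{s\}$ and the pieces of $\fA'$ as $Z_0,Z_1,\dots$. Each is a finite product of sorts of $\fA$. Each level contains finitely many pieces, so the $Z_j$ converge to $\ast$, uniformly in $\fA$. By \cite[Lemma 3.4]{Han}, when $\diam H\ge r$, any fixed compact metric space is a uniformly definable imaginary on which all continuous functions are definable. Apply this to the convergent sequence $K=\omega\cup\{\infty\}$, and define a surjection
\[
F\colon K\times\prod_{j<\omega}Z_j\to X(\fA),\qquad F(j,\bar z)=z_j,\quad F(\infty,\bar z)=\ast.
\]
Let $F_N$ agree with $F$ when $j<N$ and take the value $\ast$ otherwise. By (C1) and the definition of the metric, $d(F_Nu,F_Nv)$ is given by finitely many $\Lc$-formulas on finitely many definable clopen cases. Since $F_N\to F$ uniformly, $d(Fu,Fv)$ is a definable pseudo-metric. The quotient by it is $X(\fA)$. So $X(\fA)$ is an imaginary of $\fA$, and the inclusions $Z_j\to X(\fA)$ are definable.

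Conversely, by Lemma~\ref{lem:metric}(ii) and (C2), the metric of $X(\fA)$ defines the main copies, the $\Lc$-structure on them, the pieces, and their coordinate maps. The coordinate maps of $Z_j$ form a bijection onto a product of main copies. Its inverse is uniformly continuous by (C1), and hence definable. So each point of $X(\fA)$ is definable over the main copies. Also, $K$ is an imaginary of $X(\fA)$, and the maps $F_N$ and their limit $F$ are definable in $X(\fA)$. Thus each structure interprets the other, and both composites are definably isomorphic to the identity. Adding to each structure the imaginary sorts used on either side gives the interdefinable expansions.

The main copy of $H$ is a fixed cell of level $0$. Let $\Xi$ be $8$ times the diameter of that cell, expressed using its characteristic function from Lemma~\ref{lem:metric}(ii).

(iv) The claims about embeddings and presentations follow from Lemma~\ref{lem:metric}, the explicit definition of $d$, and the fact that $\fA\mapsto\fA'$ is an effective conversion.

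Recall the definition of $d$-finiteness from \cite{BU}, working in a monster model. A tuple $\bar a$ is $d$-finite over $C$ if for each finite tuple $\bar b$ and each $\eta>0$ there is $\eta'>0$ with this property: whenever $\bar a'\equiv_C\bar a$ and $d(\bar a,\bar a')\le\eta'$, there is $\bar b'$ with $\bar a'\bar b'\equiv_C\bar a\bar b$ and $d(\bar b,\bar b')\le\eta$. It is uniformly $d$-finite if $\eta'$ depends on $\bar b$ only through its length and sorts.

A finite tuple from $X(\fA)$ is interdefinable with the finite tuple of coordinates of its entries other than $\ast$. This correspondence is uniformly continuous in both directions on the realizations of the two types. So it is enough to compare the test tuples $\bar b$. One from $\fA$ can be replaced by its image in the main copies. In one from $X(\fA)$, entries within $\eta/2$ of $\ast$ can be ignored, since all their conjugates are within $\eta$ of them. The other entries lie in a finite set of pieces that depends only on $\eta$, and can be replaced by their coordinates. Hence both properties transfer in both directions.

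(v) The clopen sets are the $Z_j$. Finite products preserve local compactness and local finite dimensionality. The last claim follows because a metrizable space that is a countable union of closed weakly infinite dimensional subspaces is weakly infinite dimensional \cite[Section 6.1]{Eng}.
\end{proof}

For $T=\varnothing$, the infinite theory $T_\Lc$ of \cite[Theorem 6.1]{Han} is thus replaced by $\sigma$ and the value of the diameter, or by one sentence if $\Lc$ is computable. Note that our statement about weak infinite dimensionality has a hypothesis on products of sorts. The statement in \cite{Han} does not mention products, although they occur in that encoding too.

\subsection{Finite Axiomatizability up to Bi-interpretation}

A single sentence is a c.e.\ theory. So the next corollary says that, up to bi-interpretation and subject to the diameter bound, finite axiomatizability is the same as c.e.\ axiomatizability.

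\begin{cor}\label{cor:ce}
Let $T$ be a c.e.\ theory in a computable metric signature that implies $\diam H\ge r$ for some $r>0$. Then $T$ is uniformly bi-interpretable with a model complete theory of pure metric spaces that is axiomatized by one restricted $\forall\exists$ sentence.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the theory $T^+$ of Fact~\ref{fact:morley}. By (iv), every isometric embedding between models of $\sigma_{T^+}$ is induced by an elementary embedding. By (iii), it is itself elementary.
\end{proof}

This applies to discrete theories such as $\mathrm{ACF}_0$, $\mathrm{PA}$ and $\mathrm{ZFC}$, viewed as metric theories. The simplest case gives the example promised in the introduction.

\begin{cor}
There is a restricted $\forall\exists$ sentence in the empty signature that has no compact models and has, up to isometry, exactly one model of each infinite density character.
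\end{cor}

\begin{proof}
Let $T$ be the theory of infinite sets with the $\{0,1\}$-valued metric. By Theorem~\ref{thm:main}, $X(\fA)$ contains a scaled copy of $\fA$ and has density character $|\fA|$. So $\sigma_T$ is as required.
\end{proof}

\subsection{What Cannot Be Improved}\label{sec:sharp}

The sentences $\sigma$ and $\sigma_T$ cannot in general be taken to be $\exists\forall$. Suppose that $\inf_{\bar x}\sup_{\bar y}\theta$, with $\theta$ quantifier-free, has a model of diameter $\delta$. In an $\omega$-saturated elementary extension, choose exact witnesses $\bar x$ and two points at distance $\delta$. These points form a finite model of diameter $\delta$. All its imaginaries are compact, so it does not interpret an infinite discrete set.

The real parameter cannot be dropped for arbitrary $T$. For a non-empty set $S$ of primes, consider the structure with one sort for each $p\in S$, that sort being a directed $p$-cycle. It is the only model of its theory, and its automorphism group is $\prod_{p\in S}\mathbb Z/p\mathbb Z$. This gives continuum many theories, no two of them bi-interpretable, whereas there are only countably many restricted sentences in the empty signature.

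Finally, Hanson \cite[Theorem 6.2]{Han} avoids bad points altogether when there are finitely many sorts and the arities are bounded. We show that neither hypothesis can be omitted, so the bad point in Theorem~\ref{thm:main}(v) is necessary.

\begin{prop}
Neither of the following discrete structures is bi-interpretable with a locally compact pure metric space.
\begin{enumerate}[label=(\roman*)]
\item The structure with countably infinite sorts $O_n$, for $n<\omega$, and no predicates.
\item The Fra\"iss\'e limit of the finite sets carrying an $n$-uniform hypergraph for each $n\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be either structure, let $G=\operatorname{Aut}(M)$, and suppose that $X$ is such a space. The action of $G$ on $X$ identifies $G$ with the isometry group of $X$.

For each $\eta>0$ there are a finite product $Z$ of sorts of $M$ and a $G$-invariant relation between $X$ and $Z$ with two properties: each point of $X$ is related to some $z$, and the points related to any one $z$ form a set of diameter at most $\eta$. Indeed, this is true with a sort of $M$ in place of $X$, and it passes to countable products, definable subsets, completed quotients and uniformly equivalent metrics. In particular the action is continuous. Since $G$ has finitely many orbits on each $Z$, the pseudo-metric $\inf_{\gamma\in G}d(\gamma x,y)$ is totally bounded. By completeness of $X$:
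\begin{enumerate}
\item[($\dagger$)] Every sequence in $X$ has a subsequence that converges after each term is moved by a suitable element of $G$.
\end{enumerate}
Conjugacy classes of a compact group are closed, so a compact group with a dense conjugacy class is trivial. Applying this to the closure of the image of a subgroup in the isometry group of a compact orbit closure gives:
\begin{enumerate}
\item[($\ddagger$)] If a subgroup of $G$ has a dense conjugacy class, then each of its orbits with compact closure is a single point.
\end{enumerate}

(i) The group $G_n=\operatorname{Sym}(O_n)$ is normal in $G$ and has a dense conjugacy class. If $O_n$ is not a factor of $Z$, then $G_n$ moves each point of $X$ by at most $\eta$. Choose a point $x_n$ not fixed by $G_n$. By normality and ($\dagger$), we may assume that a subsequence of $(x_n)$ converges to some $x$. For large $n$ in this subsequence, $G_nx_n$ lies in a compact neighborhood of $x$. This contradicts ($\ddagger$).

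(ii) For finite $B\subseteq M$, the pointwise stabilizer $G_B$ has a dense conjugacy class, by the following standard argument (see \cite{KR}). Given two finite partial automorphisms fixing $B$, conjugate one by an element of $G_B$ so that they are freely amalgamated over $B$. Their union is then a partial automorphism. So the conjugation action of $G_B$ is topologically transitive, and the Baire category theorem gives a dense orbit.

Let $x\in X$, and choose $\eta>0$ so that the closed $2\eta$-ball about $x$ is compact. Choose $B$ so that $G_B$ moves $x$ by at most $\eta$. By ($\ddagger$), $G_B$ fixes the $\eta$-ball about $x$ pointwise. Let $X_k$ be the set of points with a neighborhood fixed pointwise by some $G_B$ with $|B|\le k$. These sets are open, invariant and increasing, and they cover $X$. By ($\dagger$), $X=X_k$ for some $k\ge1$.

Let $G^\ast$ be the automorphism group of the reduct of $M$ to the hypergraphs of arity at most $2k$. This reduct is the Fra\"iss\'e limit for the smaller signature, so $G\subsetneq G^\ast$. Each $\tau\in G^\ast$ agrees with some element of $G$ on any given set of size at most $2k$. For $x\in X$, choose $B$ of size at most $k$ with $G_B$ fixing $x$, and let $\tau x=\gamma x$ for any $\gamma\in G$ that agrees with $\tau$ on $B$. One $\gamma$ can serve for two such sets at once, so $\tau x$ is well defined and $d(\tau x,\tau y)=d(x,y)$. Since $G_{\tau B}$ fixes $\tau x$, this defines an isometric action of $G^\ast$ extending that of $G$.

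We obtain a homomorphism $G^\ast\to G$ that is the identity on $G$. Its kernel is a proper non-trivial normal subgroup of $G^\ast$. But Macpherson and Tent \cite{MT} proved that the automorphism group of a countable homogeneous relational structure with free amalgamation is simple, provided that it is transitive and is not the full symmetric group. This applies to $G^\ast$, and we have a contradiction.
\end{proof}

\end{document}
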